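\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Lc}{\mathcal{L}_c}
\newcommand{\Kc}{\mathcal{K}_c}
\newcommand{\Kn}{\mathcal{K}_n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\mj}{\mathbf{1}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\val}[1]{\langle #1\rangle}
\newenvironment{stat}[1]{\par\medskip\noindent\textsc{#1.}\quad\itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent\textit{Proof.}\quad}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf The Free Self-Adjunction in Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The free self-adjunction, whose arrows are planar diagrams with arbitrarily nested circles, is embedded in a self-adjunction on the category of real or complex matrices. The self-adjoint functor doubles the size of a matrix, and this is optimal. Do\v sen and Petri\'c obtained such an embedding for the Temperley-Lieb quotient, in which circles are only counted. For that quotient, and for its endomorphism monoid on $n$ strands, the least dimension of a faithful complex representation is shown to be exactly $2^{\lfloor n/2\rfloor}$.
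\end{abstract}

\section{Introduction}

Do\v sen and Petri\'c described in \cite{DP03} the category $\Lc$ of the free self-adjunction, i.e.\ of the most general situation in which an endofunctor $F$ is adjoint to itself. Its arrows are planar diagrams, and it matters where the circles of a diagram lie and how they are nested. One further equation between the counit $\varphi$ and the unit $\gamma$,
\[
(\varphi\gamma\mathcal K)\qquad F(\varphi_x\circ\gamma_x)=\varphi_{Fx}\circ\gamma_{Fx},
\]
gives a quotient $\Kc$ where only the number of circles matters. The endomorphism monoids $\Kn$ of $\Kc$ are the Kauffman monoids, which underlie the Temperley-Lieb algebras. The main theorem of \cite{DP03} about matrices says that for $p\geq2$ the self-adjoint functor $\mj_p\otimes$ yields a faithful representation of $\Kc$, with $n$ represented in dimension $p^n$. (The representation goes back to Brauer \cite{B37}; see also \cite{J94}.) We improve this theorem in two respects.

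First, we remove the equation $(\varphi\gamma\mathcal K)$, at no cost in dimension. Over each of the fields $\Q(s,t)$, $\R$ and $\C$, the category of matrices has a self-adjunction with $Fn=pn$ that represents $\Lc$ faithfully if and only if $p\geq2$. Over $\Q(s,t)$, let $\sigma$ be the automorphism that doubles $s$ and fixes $t$, and let $w=t(2s+1)/(s+2)$. Then for $p=2$ one may take
\[
FA=\sigma(A)\oplus\sigma^{-1}(A),\quad
\varphi_1=[\,0\;\;w\;\;1\;\;0\,],\quad
\gamma_1=[\,0\;\;1\;\;\sigma^{-1}(w)^{-1}\;\;0\,]^{T}.
\]
This functor is not linear, and no linear functor on the category of matrices over a field will do. There is however a linear example on pairs of matrices. Over $\C$ there is a continuous example exactly when $p\geq 3$, the smallest being $FA=A\oplus A\oplus\overline A$. Examples exist also over every finitely generated field that is transcendental over $\Q$.

Second, we find the best possible dimension for the original theorem. Over a field of characteristic zero containing $\sqrt2$, the category $\Kc$ has a faithful representation with $n$ in dimension $2^{\lfloor n/2\rfloor}$. Over no field does $\Kn$ have a faithful representation of smaller dimension.

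The work closest to the first result is that of Khovanov and Laugwitz \cite{KL21}, who study the values that nested circles take under a linear self-adjoint functor. The circle operator of Section 2 is their operator $\omega$. Carpentier \cite{C05} obtained complete invariants of nested circles from a representation by functions between sets, which is not a representation by matrices. The collapse of nesting in Frobenius algebras is discussed in \cite{DP13}. We know of no earlier faithful representation of $\Lc$ by finite matrices. The idea of distinguishing rooted trees by Eisenstein's criterion and unique factorization is taken from Liu \cite{L19}; see also \cite{LW22}. The additional difficulty here is that the recursion defining the polynomials must come from a self-adjunction. Our functors correspond to the two-sided vector spaces of \cite{NP09}, and their units and counits are twisted versions of the bilinear forms on graphs in \cite{EO04}.

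The work closest to the second result is that of East, Johnson and Kambites \cite{EJK26}. They represent the circle-free Temperley-Lieb category faithfully over idempotent semirings in dimension $2^{n-1}$, and note that this adapts to the twisted category, which is $\Kc$. They lower the dimensions for the circle-free category to Fibonacci numbers, and ask for the minimum dimensions of faithful linear representations of diagram categories and monoids, twisted or not. We answer this for $\Kc$ and $\Kn$ over the fields named above. The representation that attains the minimum is the classical path model on the graph $A_3$ (see \cite{GHJ89} and \cite{EO04}); the point is that it is faithful on the monoids and that nothing smaller is.

We proceed as follows. We first reduce the faithfulness of a representation of $\Lc$ to a question about diagrams made of circles alone. This reduction has the role that maximality has in \cite{DP03}. Next we build self-adjunctions out of automorphisms, and arrange that every circle, together with its contents, has an irreducible polynomial as its value. After showing that the sizes obtained are optimal, we turn to $\Kc$. The last section says what we have not settled.

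\medskip
\noindent\textsc{Contents}
\begin{tabbing}
11.\hspace{1em}\=\kill
1.\>\textit{Introduction}\\
2.\>\textit{Self-adjunctions and circular forms}\\
3.\>\textit{Separating friezes}\\
4.\>\textit{Self-adjunctions in $\Mat_R$}\\
5.\>\textit{Representing $\Lc$ in degree three}\\
6.\>\textit{Representing $\Lc$ in degree two}\\
7.\>\textit{The least degree for $\Lc$}\\
8.\>\textit{Representing $\Kc$ in dimension $2^{\lfloor n/2\rfloor}$}\\
9.\>\textit{The least dimension for $\Kn$}\\
10.\>\textit{Remaining questions}\\
\>\textit{References}
\end{tabbing}

\section{Self-adjunctions and circular forms}

A \emph{self-adjunction} on a category $\A$ consists of a functor $F:\A\to\A$ and natural transformations $\varphi_x:FFx\to x$ and $\gamma_x:x\to FFx$ that satisfy the triangular equations
\[
F\varphi_x\circ\gamma_{Fx}=\varphi_{Fx}\circ F\gamma_x=\mj_{Fx}.
\]
It is a $\mathcal K$-\emph{adjunction} when $(\varphi\gamma\mathcal K)$ holds too. The categories $\Lc$ and $\Kc$ carry the self-adjunction and the $\mathcal K$-adjunction freely generated by one object $0$. Their objects are the natural numbers, with $Fn=n+1$.

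An object $x$ of a self-adjunction on $\A$ determines a functor $H:\Lc\to\A$ that sends $0$ to $x$ and preserves $F$, $\varphi$ and $\gamma$. We say that the self-adjunction is \emph{free at} $x$ when $H$ is faithful, i.e.\ one-one on the arrows of each type.

A \emph{circular form} is a finite collection of disjoint circles in the plane, up to isotopy. We write $ab$ for $a$ placed beside $b$, and $(a)$ for $a$ enclosed in a new circle, so that $()$ is a single circle. The number of circles in $a$ is $|a|$. Every form is a product $(a_1)\ldots(a_k)$, with $k\geq0$, uniquely up to the order of the factors. Forms correspond bijectively to isomorphism classes of finite rooted trees: the vertices are the regions, the root is the unbounded region, and the edges are the circles.

The natural transformations from the identity functor of $\A$ to itself make a commutative monoid. A self-adjunction gives on this monoid the \emph{circle operator} $o$, where
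\[
o(z)_x=\varphi_x\circ F(z_{Fx})\circ\gamma_x .
\]
The \emph{value} $\val a$ of a form $a$ is defined by taking the identity for the empty form, and putting
\[
\val{ab}=\val a\val b,\qquad \val{(a)}=o(\val a).
\]
In $\Lc$ we write $\kappa^a_n:n\to n$ for the components of the value of $a$. So $H\kappa^a_0=\val a_x$.

An arrow $f:m\to n$ of $\Lc$ is drawn in a strip, with $m$ points at the top and $n$ at the bottom. These points are paired by disjoint threads, and there may also be circles. In $\varphi_n$ a cup joins the last two top points, and in $\gamma_n$ a cap joins the last two bottom points. The functor $F$ adds a thread on the right, and composition is stacking. The threads cut the strip into \emph{regions}, each containing a circular form. By the \emph{frieze} of $f$ we mean the pairing together with these forms. In the frieze of $\kappa_n^a$, the form $a$ stands to the right of $n$ vertical threads. The following is proved in \cite{DP03}, Sections 6, 8 and 16.

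\begin{stat}{Coherence}
Every arrow of $\Lc$ has a well-defined frieze, and for $m+n>0$ two arrows $m\to n$ with the same frieze are equal. For all $m$ and $n$, two arrows $m\to n$ of $\Kc$ are equal iff they have the same pairing and the same number of circles.
\end{stat}

The missing case $m=n=0$ for $\Lc$ is treated in \cite{DP13}, Section 6. We include a short proof.

\begin{stat}{Closed Arrow Lemma}
If the frieze of $f:0\to0$ in $\Lc$ is the form $a$, then $f=\kappa_0^a$.
\end{stat}

\begin{pf}
The arrow $f$ is a composite of arrows $F^k\varphi_l$ and $F^k\gamma_l$. If the composite is empty, we are done. Otherwise its last factor has target $0$, and so $f=\varphi_0\circ g$ for some $g:0\to2$. The frieze of $g$ is a cap with a form $b$ inside and a form $d$ outside. By Coherence, $g=F\kappa_1^b\circ\gamma_0\circ\kappa_0^d$. Hence $f=\kappa_0^{(b)d}$, and $(b)d$ is the frieze of $f$.
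\end{pf}

\section{Separating friezes}

The next lemma holds for self-adjunctions on arbitrary categories.

\begin{stat}{Separation Lemma}
A self-adjunction is free at $x$ iff the map $a\mapsto\val a_x$ on circular forms is one-one.
\end{stat}

\begin{pf}
The condition is necessary because the arrows $\kappa_0^a$ are distinct. For the converse, write $f\sim g$ for $Hf=Hg$. This relation is preserved by $F$ and by composition. Suppose $f\sim g$ for distinct $f,g:m\to n$. By the Closed Arrow Lemma, it is enough to produce such a pair with $m=n=0$.

The adjunction gives a bijection $f\mapsto Ff\circ\gamma_k$ from the arrows $k+1\to n$ to the arrows $k\to n+1$, and it preserves $\sim$. So we may assume that $m=0$ and $n>0$. The $n$ points divide the bottom of the strip into \emph{gaps}, numbered $0,\ldots,n$, and every region meets a gap. Let
\[
\mu_i=F^{n-i}\kappa_i^{()}:n\to n .
\]
Composing with $\mu_i$ adds an empty circle to the region of the $i$-th gap.

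We show first that $f$ and $g$ may be taken to have the same pairing. The partition of the gaps according to regions determines the pairing, since two points are paired exactly when they separate the same two regions. If the pairings differ, then, exchanging $f$ and $g$ if necessary, some gaps $i$ and $j$ are in the same region of $f$ and in different regions of $g$. By Coherence,
\[
\mu_i\circ g\sim\mu_i\circ f=\mu_j\circ f\sim\mu_j\circ g .
\]
The arrows $\mu_i\circ g$ and $\mu_j\circ g$ are distinct and have the same pairing, and we replace $f$ and $g$ by them.

Now let $R_1,\ldots,R_r$ be the common regions, and let $a_k$ and $b_k$ be the forms in $R_k$ for $f$ and $g$ respectively. By Coherence, $a_k\neq b_k$ for some $k$. Let $h:n\to0$ be the arrow without circles whose threads are the mirror images of those of $f$. (It is obtained by removing adjacent paired points one pair at a time with arrows $F^k\varphi_l$.) The threads of $f$ and $h$ close up into circles whose regions correspond to $R_1,\ldots,R_r$. So the tree of $h\circ f$ arises from a rooted tree with vertices $R_1,\ldots,R_r$ by attaching at each $R_k$ the branches that make $a_k$. The same holds for $h\circ g$ and $b_k$.

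Let $N$ exceed the number of vertices of both trees. Let $\mu$ be a composite of arrows $\mu_i$ that adds $kN$ empty circles to $R_k$, for every $k$. In the trees of $h\circ\mu\circ f$ and $h\circ\mu\circ g$, the vertex $R_k$ has at least $kN$ and fewer than $(k+1)N$ children. Every other vertex has fewer than $N$ children. An isomorphism of these rooted trees would therefore send each $R_k$ to $R_k$. It would match the branches at $R_k$ that contain no $R_l$, which gives
\[
a_k\,()^{kN}=b_k\,()^{kN},
\]
and so $a_k=b_k$ for every $k$. Hence $h\circ\mu\circ f$ and $h\circ\mu\circ g$ are distinct arrows $0\to0$ related by $\sim$.
\end{pf}

\section{Self-adjunctions in $\Mat_R$}

For a nonzero commutative ring $R$, let $\Mat_R$ have the natural numbers as objects and the $n\times m$ matrices over $R$ as arrows $m\to n$. A self-adjoint functor on $\Mat_R$ is additive, and so $Fn=pn$ for $p=F1$. We call $p$ the \emph{degree}. We call the self-adjunction \emph{free} when it is free at $1$. The functor $H$ then represents $\Lc$ faithfully, with $Hn=p^n$.

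The natural transformations of the identity functor of $\Mat_R$ are the scalars. So $o$ is a map from $R$ to $R$, and the values of forms are elements of $R$.

\begin{stat}{Factorization Lemma}
Suppose that the values of all forms lie in a unique factorization domain $D\subseteq R$, that every $\val{(a)}$ is irreducible in $D$, and that $\val{(a)}$ and $\val{(b)}$ are associates only if $\val a=\val b$. Then the self-adjunction is free.
\end{stat}

\begin{pf}
We show by induction on $|a|+|b|$ that $\val a=\val b$ implies $a=b$. Let $a=(a_1)\ldots(a_k)$ and $b=(b_1)\ldots(b_l)$. Unique factorization gives $k=l$ and, after reordering, that $\val{(a_i)}$ and $\val{(b_i)}$ are associates. So $\val{a_i}=\val{b_i}$, and $a_i=b_i$ by the induction hypothesis. It remains to apply the Separation Lemma.
\end{pf}

Automorphisms of $R$ act on matrices entrywise, and $\oplus$ is the block diagonal sum.

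\begin{stat}{Twisting Lemma}
Let $\sigma_1,\ldots,\sigma_p$ be automorphisms of $R$. Let $(e_{ij})$ and $(g_{ij})$ be $p\times p$ matrices such that $e_{ij}=g_{ij}=0$ unless $\sigma_i\sigma_j=\id$, and
\[
\sum_j g_{ij}\,\sigma_i(e_{jk})=\sum_j e_{ij}\,\sigma_i(g_{jk})=\delta_{ik}.
\]
Then $FA=\sigma_1(A)\oplus\ldots\oplus\sigma_p(A)$ is the functor of a self-adjunction with
\[
o(z)=\sum_{i,j}e_{ij}\,g_{ij}\,\sigma_i(z).
\]
\end{stat}

\begin{pf}
The matrix $FFA$ has the diagonal blocks $\sigma_i\sigma_j(A)$, in the lexicographic order of the pairs $(i,j)$. Let $\varphi_n$ be the row of blocks $e_{ij}\mj_n$, and $\gamma_n$ the column of blocks $g_{ij}\mj_n$. The vanishing condition makes $\varphi$ and $\gamma$ natural. The $(i,k)$ block of $F\varphi_n\circ\gamma_{Fn}$ is $\sum_jg_{ij}\sigma_i(e_{jk})\mj_n$, and the $(k,i)$ block of $\varphi_{Fn}\circ F\gamma_n$ is $\sum_je_{ij}\sigma_i(g_{jk})\mj_n$. So the triangular equations hold. Finally, $F(z\mj_p)$ has the diagonal entry $\sigma_i(z)$ at $(i,j)$, which gives $o$.
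\end{pf}

We need three instances of this lemma.

\medskip
\noindent(I)\quad For $\sigma^2=\id$ and $u$ invertible, take $p=1$, $\sigma_1=\sigma$, $e_{11}=u$ and $g_{11}=\sigma(u)^{-1}$. Then $o(z)=u\,\sigma(u)^{-1}\sigma(z)$. For $\sigma=\id$ and $u=1$ this is the \emph{trivial} self-adjunction, with $o(z)=z$.

\medskip
\noindent(II)\quad For $2-\alpha$ invertible, take $p=2$, $\sigma_1=\sigma_2=\id$ and
\[
(e_{ij})=\begin{bmatrix}1&1\\0&(2-\alpha)^{-1}\end{bmatrix},\qquad
(g_{ij})=\begin{bmatrix}1&\alpha-2\\0&2-\alpha\end{bmatrix}.
\]
Then $o(z)=\alpha z$.

\medskip
\noindent(III)\quad For any $\sigma$ and invertible $w$, take $p=2$, $\sigma_1=\sigma$, $\sigma_2=\sigma^{-1}$ and
\[
(e_{ij})=\begin{bmatrix}0&w\\1&0\end{bmatrix},\qquad
(g_{ij})=\begin{bmatrix}0&1\\\sigma^{-1}(w)^{-1}&0\end{bmatrix}.
\]
Then $o(z)=w\,\sigma(z)+\sigma^{-1}(z/w)$.

\medskip
Two self-adjunctions on $\Mat_R$ have a \emph{sum}, with the functor $F_1\oplus F_2$. The square of this functor is the sum of the four functors $F_iF_j$. We take the given units and counits on $F_1F_1$ and $F_2F_2$, and zero on the other two summands. Degrees and circle operators add.

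We can also pass along a finite extension of fields.

\begin{stat}{Transfer Lemma}
Let $K_0\subseteq K$ be an extension of finite degree $k$ in characteristic zero, with trace $\Tr:K\to K_0$. A self-adjunction on $\Mat_{K_0}$ of degree $p$ with circle operator $o$ yields one on $\Mat_K$ of degree $kp$ with circle operator $z\mapsto o(\Tr z)$. A self-adjunction on $\Mat_K$ of degree $p$ with circle operator $o$ yields one on $\Mat_{K_0}$ of degree $kp$ with circle operator $y\mapsto\Tr(o(y))$.
\end{stat}

\begin{pf}
Identify matrices with linear maps, and let $P$ and $U$ be extension and restriction of scalars. The functor $P$ is left adjoint to $U$, with unit $\eta$ given by the inclusion $K_0\to K$ and counit $\varepsilon$ given by the multiplication $K\otimes_{K_0}K\to K$. It is also right adjoint to $U$, with counit $\varepsilon'$ given by $\Tr$ and unit $\eta'$ given by $1\mapsto\sum x_i\otimes y_i$. Here $(x_i)$ and $(y_i)$ are dual bases for the trace form, so that $\sum x_iy_i=1$. For $z\in K$ and $y\in K_0$ we have
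\[
\varepsilon'\circ Uz\circ\eta=\Tr z,\qquad \varepsilon\circ Py\circ\eta'=y .
\]
By composing adjunctions, we make $PFU$ self-adjoint in the first case and $UFP$ in the second. For $PFU$ the unit and counit are
\[
PF\eta_{FUx}\circ P\gamma_{Ux}\circ\eta'_x
\quad\text{and}\quad
\varepsilon_x\circ P\varphi_{Ux}\circ PF\varepsilon'_{FUx}.
\]
So the new circle operator applies the first of the two scalar maps above, then $o$, and then the second. For $UFP$ the order is reversed.
\end{pf}

\section{Representing $\Lc$ in degree three}

We begin with the easier construction, which needs a single transcendental.

\begin{stat}{Faithfulness in Degree Three}
Let $R$ contain $\Q(t)$, and let $\sigma$ be an automorphism of $R$ with $\sigma^2=\id$ and $\sigma(t)=t^{-1}$. For every $p\geq3$, there is a free self-adjunction on $\Mat_R$ whose functor sends $A$ to the sum of $p-1$ copies of $A$ and one copy of $\sigma(A)$.
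\end{stat}

\begin{pf}
Take the sum of (II) with $\alpha=t/2-(p-3)$, of $p-3$ trivial self-adjunctions, and of (I) with $u=1$. Then
\[
o(z)=\tfrac12\,tz+\sigma(z).
\]
Put $P_a=2^{|a|}\val a$. This is $1$ for the empty form, and
\[
P_{ab}=P_aP_b,\qquad P_{(a)}(t)=tP_a(t)+2P_a(t^{-1}).
\]
By induction, for $m=|a|$, the Laurent polynomial $P_a$ has integer coefficients and exponents between $-m$ and $m$. Its coefficient at $t^m$ is $1$, and all its other coefficients are even.

It follows that $t^mP_{(a)}$ is a monic polynomial of degree $2m+1$, with all lower coefficients even and with constant term $2$. By Eisenstein's criterion, $\val{(a)}$ is irreducible in $D=\Q[t,t^{-1}]$.

Suppose that $\val{(a)}$ and $\val{(b)}$ are associates in $D$. The polynomials $t^{|a|}P_{(a)}$ and $t^{|b|}P_{(b)}$ are monic with nonzero constant terms, and so they are equal. Hence $|a|=|b|$, and $z=P_a-P_b$ satisfies $tz+2\sigma(z)=0$. Applying $\sigma$ gives $\sigma(z)=-2tz$, and therefore $z=0$. So $\val a=\val b$, and the Factorization Lemma applies.
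\end{pf}

Besides $R=\Q(t)$, we have the following cases.

\medskip
\noindent\textsc{Remark 1.}\quad Let $R=\C$, let $\sigma$ be conjugation, and let $t$ be a transcendental number of modulus $1$. Then $A\mapsto A\oplus A\oplus\overline A$ is the functor of a free self-adjunction.

\medskip
\noindent\textsc{Remark 2.}\quad Let $K$ be any field containing an element $\tau$ transcendental over $\Q$. Let $R=K\times K$, let $\sigma$ exchange the factors, and let $t=(\tau,\tau^{-1})$. The arrows of $\Mat_R$ are pairs of matrices of the same size, and we obtain a free self-adjunction with the $K$-\emph{linear} functor
\[
F(A,B)=(A\oplus A\oplus B,\;B\oplus B\oplus A).
\]
All entries in the image of $H$ lie in $\Q(t)$, on which the first projection is one-one. So $\Lc$ has a faithful representation in $\Mat_K$, with $n$ in dimension $3^n$.

\medskip
\noindent\textsc{Remark 3.}\quad Let $K$ be finitely generated over $\Q$ and not algebraic. Then $\Mat_K$ has a free self-adjunction. Indeed, $K$ has finite degree $k$ over a purely transcendental field $K_0=\Q(t,u_1,\ldots,u_r)$. Apply the result above to $K_0$, with $\sigma$ fixing the $u_i$, and then apply the Transfer Lemma. On $K_0$ the new circle operator is $k$ times the old one, so the new value of $a$ is $k^{|a|}\val a$. The highest exponent of $t$ in this value is $|a|$. Hence it determines $\val a$, and so it determines $a$.

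\section{Representing $\Lc$ in degree two}

To reach degree two we use (III), with an automorphism of infinite order. The weight $w$ is chosen so that a valuation singles out the outermost circle of a form $(a)$.

\begin{stat}{Faithfulness in Degree Two}
Let $K$ be a field containing $\Q(s,t)$, and let $\sigma$ be an automorphism of $K$ with $\sigma(s)=2s$ and $\sigma(t)=t$. Put $w=t(2s+1)/(s+2)$. For every $p\geq2$, the sum of {\rm(III)} and $p-2$ trivial self-adjunctions is free. Its circle operator is
\[
(*)\qquad o(z)=w\,\sigma(z)+\sigma^{-1}(z/w)+(p-2)z .
\]
\end{stat}

\begin{pf}
We apply the Factorization Lemma with $D=\Q(s)[t,t^{-1}]$. For $i\in\Z$ we have $\sigma^i(w)=tc_i$, where
\[
c_i=\frac{2^{i+1}s+1}{2^is+2}.
\]
The $c_i$ are multiplicatively independent, because $c_r$ vanishes at $s=-2^{-r-1}$, where no $c_i$ with $i<r$ has a zero or a pole.

Let $v$ be the Gauss extension to $\Q(s)$ of the $2$-adic valuation: the valuation of a polynomial in $s$ is the least valuation of its coefficients. Then
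\[
v(c_i)=-1\;\text{ for }i\geq1,\qquad v(c_0)=0,\qquad v(c_i)=1\;\text{ for }i\leq-1 .
\]

Applying $\sigma^i$ to $(*)$ gives
\[
\sigma^i(o(z))=tc_i\,\sigma^{i+1}(z)+t^{-1}c_{i-1}^{-1}\,\sigma^{i-1}(z)+(p-2)\,\sigma^i(z).
\]
So the value of a form is a sum over the labellings of the vertices of its tree by integers, with the root labelled $0$ and with adjacent labels differing by at most $1$. Each labelling contributes the product of the weights of the edges. An edge whose parent vertex has label $i$ has weight
\[
tc_i,\qquad t^{-1}c_{i-1}^{-1}\qquad\text{or}\qquad p-2,
\]
according as the child has label $i+1$, $i-1$ or $i$. We say that the edge \emph{rises} in the first case and \emph{falls} in the second.

Consider a form $(a)$ with $m$ circles. Let $n_j$ be the number of edges whose parent vertex is at distance $j$ from the root, so that $n_0=1$ and $\sum n_j=m$. The exponents of $t$ in $\val{(a)}$ lie between $-m$ and $m$. The coefficients of $t^m$ and $t^{-m}$ come from the labellings in which all edges rise and all edges fall, and they are respectively
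\[
X_a=\prod_{j\geq0}c_j^{\,n_j}\qquad\text{and}\qquad Y_a=\prod_{j\geq0}c_{-1-j}^{-n_j}.
\]
We have $v(Y_a)=-m$ and, since $n_0=1$, we have $v(X_a)=-m+1$.

The coefficient of the weight of any edge has valuation at least $-1$. Equality holds only for an edge that rises from a label $i\geq1$ or falls from a label $i\leq0$. Since the root has label $0$, equality can hold for all edges only when all edges fall. So every coefficient of $\val{(a)}$ other than $Y_a$ has valuation at least $-m+1$.

Thus $t^m\val{(a)}/Y_a$ is a polynomial in $t$ of degree $2m$ with constant term $1$. Its other coefficients have positive valuation, and its leading coefficient has valuation exactly $1$. Eisenstein's criterion, applied to the reversed polynomial over the valuation ring of $v$, shows that $\val{(a)}$ is irreducible in $D$.

Suppose now that $\val{(a)}=\lambda t^k\val{(b)}$, with $\lambda\in\Q(s)$. On each side the extreme exponents of the value are opposite, and so $k=0$. Hence $X_a=\lambda X_b$ and $Y_a=\lambda Y_b$. It follows that
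\[
X_a/Y_a=\prod_{j\geq0}(c_jc_{-1-j})^{n_j}
\]
is equal to $X_b/Y_b$. By multiplicative independence, $(a)$ and $(b)$ have the same numbers $n_j$. So $X_a=X_b$ and $\lambda=1$, which means that $o(\val a-\val b)=0$. But $o$ raises the highest exponent of $t$ in any nonzero element of $D$ by one. Therefore $\val a=\val b$.
\end{pf}

This applies to $K=\Q(s,t)$. To deal with $\C$ and $\R$, choose algebraically independent $s,t\in\C$ with $|s|=\sqrt2$ and $|t|=1$. Choose also algebraically independent $s',t'\in\C$ of modulus $1$. Both choices are possible because circles are uncountable. By extending transcendence bases, we obtain an automorphism $g$ of $\C$ with $g(s)=s'$ and $g(t)=t'$. Let $\iota$ be conjugation, and put
\[
\theta=g^{-1}\iota g,\qquad \sigma=\theta\iota .
\]
Then $\theta^2=\id$, $\theta(s)=s^{-1}$ and $\theta(t)=t^{-1}$. Since $\iota(s)=2/s$ and $\iota(t)=t^{-1}$, we have $\sigma(s)=2s$ and $\sigma(t)=t$. So Faithfulness in Degree Two applies to $\C$.

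The field $\R$ has no nontrivial automorphism, and for it we use the Transfer Lemma. We have $\theta(w)=w^{-1}$. So (I), taken with $\theta$ and $u=1+w$, gives on $\Mat_\C$ the circle operator $z\mapsto w\,\theta(z)$, in degree $1$. Transfer this to $\Mat_\R$ and add $p-2$ trivial self-adjunctions. The result has degree $p$, and its circle operator is
\[
y\mapsto w\,\theta(y)+\iota(w)\,\iota\theta(y)+(p-2)y .
\]
For real $y$ we have $\theta(y)=\sigma(y)$. Moreover $\iota\theta=\sigma^{-1}$, and $\iota(w)=\sigma^{-1}\theta(w)=\sigma^{-1}(w^{-1})$. So this operator is the restriction of $(*)$ to $\R$. Every form then has the same value as in $\Mat_\C$, and by the Separation Lemma our self-adjunction on $\Mat_\R$ is free.

\section{The least degree for $\Lc$}

We show next that these degrees cannot be lowered, and that the failure of linearity cannot be avoided.

\begin{stat}{Collapse Lemma}
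A self-adjunction of degree $p$ on $\Mat_K$, for a field $K$, is not free in any of the following cases:

{\rm(i)} $p\leq1$;

{\rm(ii)} $F$ is $K$-linear, as it must be if $K=\Q$, or if $K=\R$ and $F$ is continuous;

{\rm(iii)} $K=\C$, $F$ is continuous and $p=2$.
\end{stat}

\begin{pf}
Put $u=o(1)$. If $u=0$, as happens for $p=0$, then $()$ and $()()$ have the same value. So assume $u\neq0$.

On $1\times1$ matrices, $F$ is a ring homomorphism from $K$ to the $p\times p$ matrices. By additivity, its conjugacy class determines $F$ up to natural isomorphism. Transporting a self-adjunction along such an isomorphism does not change $o$.

Suppose that $F(z)=\tau(z)\mj_p$ for an endomorphism $\tau$ of $K$. This covers (i) and (ii). Then $o(z)=\tau(z)u$, and so $o(u)^2=o(u^2)u$. The distinct forms $(())(())$ and $(()())()$ have the same value.

In case (iii), the homomorphism is $\R$-linear, and $F(\sqrt{-1})$ is diagonalizable with eigenvalues among $\pm\sqrt{-1}$. If the eigenvalues are equal, the previous paragraph applies. Otherwise we may assume that $FA=A\oplus\overline A$. Naturality forces $\varphi$ and $\gamma$ to be as in the Twisting Lemma, with diagonal $(e_{ij})$ and $(g_{ij})$. The triangular equations give $e_{11}g_{11}=1$ and $\overline{e_{22}}\,g_{22}=1$. Hence $o(z)=z+\beta\overline z$ with $|\beta|=1$.

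This operator is $\R$-linear, and its image is the real line spanned by a square root of $\beta$. So $o(u)=ru$ for a real $r$, and
\[
o(o(u)u)\,u=r\,o(u^2)\,u=o(u^2)\,o(u).
\]
The distinct forms $((())())()$ and $(()())(())$ have the same value.
\end{pf}

Together with Sections 5 and 6, this gives our first main result.

\begin{stat}{Theorem on $\Lc$}
Let $K$ be $\Q(s,t)$, $\R$ or $\C$. There is a self-adjunction of degree $p$ on $\Mat_K$ for which $H:\Lc\to\Mat_K$ is faithful iff $p\geq2$. On $\Mat_\C$ there is such a self-adjunction with a continuous functor iff $p\geq3$.
\end{stat}

In particular, the monoid of all endomorphisms of $n$ in $\Lc$ embeds in the monoid of real $2^n\times2^n$ matrices.

The Frobenius monad freely generated by one object is isomorphic to the full subcategory of $\Lc$ on the even numbers, with $FF$ as its functor (\cite{DP13}, Section 5). So it embeds in a Frobenius monad on $\Mat_\R$ whose functor sends $n$ to $4n$. The ordinals below $\varepsilon_0$ that code circular forms, and that collapse in Frobenius algebras, remain distinct there.

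\section{Representing $\Kc$ in dimension $2^{\lfloor n/2\rfloor}$}

For $\Kc$ there is a simpler counterpart of the Separation Lemma. Its proof is the usual argument with the Gram matrix of planar pairings.

\begin{stat}{$\mathcal K$ Separation Lemma}
Let $x$ be an object of a $\mathcal K$-adjunction such that the powers of $\varphi_x\circ\gamma_x$ are distinct. Then the functor $H$ from $\Kc$ that sends $0$ to $x$ is faithful.
\end{stat}

\begin{pf}
Suppose $Hf=Hg$. As in Section 3, we may assume that $f,g:0\to2l$. Let $f$ and $g$ have $i$ and $j$ circles respectively. Let $k$ be the number of circles formed by the threads of $f$ and the mirror images of the threads of $g$. Then $k\leq l$, with equality iff the pairings agree.

Compose $f$ and $g$ with the mirror image of the threads of $f$, and then with the mirror image of the threads of $g$. Comparing powers of $\varphi_x\circ\gamma_x$, we obtain $i+l=j+k$ and $i+k=j+l$. So $k=l$ and $i=j$, and $f=g$ by Coherence.
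\end{pf}

Let $K$ have characteristic zero and contain $r=\sqrt2$. On $\Mat_K\times\Mat_K\times\Mat_K$ put
\[
F(A_1,A_2,A_3)=(A_2,\;A_1\oplus A_3,\;A_2),
\]
so that
\[
FF(A_1,A_2,A_3)=(A_1\oplus A_3,\;A_2\oplus A_2,\;A_1\oplus A_3).
\]
Let $\pi_1,\pi_2$ and $\iota_1,\iota_2$ be the projections and injections of a sum of two objects. Let $\Delta$ be the diagonal and $\nabla$ the codiagonal, and define
\[
\varphi=(r\pi_1,\;\nabla,\;r\pi_2),\qquad
\gamma=(\iota_1,\;r^{-1}\Delta,\;\iota_2).
\]
These are natural. The triangular equations reduce to the fact that $\nabla\iota_i$, $\pi_i\Delta$, $(\pi_1\oplus\pi_2)\Delta$ and $\nabla(\iota_1\oplus\iota_2)$ are identities. Moreover, $\varphi\circ\gamma=(r,2/r,r)$ is $r$ times the identity. So we have a $\mathcal K$-adjunction, and the lemma applies to $x=(1,0,0)$.

We have $F^{2m}x=(2^{m-1},0,2^{m-1})$ for $m\geq1$, and $F^{2m+1}x=(0,2^m,0)$ for $m\geq0$. Compose $H$ with the faithful functor $(A_1,A_2,A_3)\mapsto A_1\oplus A_2\oplus A_3$. This gives a faithful functor $\Kc\to\Mat_K$ that sends $n$ to $2^{\lfloor n/2\rfloor}$.

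\section{The least dimension for $\Kn$}

The monoid $\Kn$ consists of the arrows $n\to n$ of $\Kc$. Its element $c$ that adds one circle is central, and by Coherence it can be cancelled. The following lower bound assumes no compatibility with $F$, with tensor products or with transposition.

\begin{stat}{Dimension Lemma}
Let $V$ be a finite-dimensional vector space over any field $K$. If $\rho:\Kn\to\operatorname{End}(V)$ is one-one and preserves multiplication, then $\dim V\geq2^{\lfloor n/2\rfloor}$.
\end{stat}

\begin{pf}
Write $V=V'\oplus V''$, with $\rho(c)$ invertible on $V'$ and nilpotent on $V''$. Both summands are invariant, since $c$ is central. If $\rho(f)$ and $\rho(g)$ agree on $V'$, then $\rho(c^Nf)=\rho(c^Ng)$ for large $N$, and so $f=g$. We may therefore replace $V$ by $V'$. Then $\rho(c)$ is invertible and $\rho(\mj)$ is the identity.

Let $\mathcal T$ be the linear Temperley-Lieb category over $K[c,c^{-1}]$. Its arrows are linear combinations of friezes without circles, and each circle formed in composition is replaced by the scalar $c$. Juxtaposition is written $\otimes$. The category $\Kc$ is contained in $\mathcal T$, and $\rho$ extends to a homomorphism of $K$-algebras on the endomorphisms of $n$ in $\mathcal T$.

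Let $k\leq n$ have the parity of $n$. Call an arrow $u:k\to k$ of $\mathcal T$ \emph{null} when $\rho(x\circ u\circ y)=0$ for all $y:n\to k$ and $x:k\to n$. An arrow that factors through a null arrow is null. Put $h=\gamma_0\circ\varphi_0:2\to2$. We have:
\[
(\dagger)\qquad\text{the difference of two distinct arrows of $\Kc$ is not null.}
\]
Indeed, for such a difference $u$, the arrow $u\otimes h\otimes\ldots\otimes h:n\to n$ factors through $u$, and it is the difference of two distinct elements of $\Kn$.

Write $n=2m+\epsilon$, with $\epsilon\in\{0,1\}$. Let $e=c^{-1}h$, and let $q=\mj_2-e$ be the second Jones-Wenzl idempotent. For $S\subseteq\{1,\ldots,m\}$ put
\[
p_S=u_1\otimes\ldots\otimes u_m\otimes\mj_\epsilon,
\]
where $u_i=q$ for $i\in S$ and $u_i=e$ otherwise. These are $2^m$ mutually orthogonal idempotents. It is enough to show that no $\rho(p_S)$ is zero.

Suppose $\rho(p_S)=0$, so that $p_S$ is null. Since $\varphi_0\circ e\circ\gamma_0=c\mj_0$, we can remove the factors $e$, and $q^{\otimes k}\otimes\mj_\epsilon$ is null for $k=|S|$. Let $\nu:0\to4$ consist of two nested caps, and let $\nu^*:4\to0$ be its mirror image. Since $q$ is an idempotent that is unchanged by a half-turn, straightening the threads gives
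\[
(\nu^*\otimes\mj_2)\circ(q\otimes q\otimes q)\circ(\mj_2\otimes\nu)=q .
\]
So whenever $k\geq3$ we may lower $k$ by $2$, and three cases remain.

If $k=0$, then $c\mj_\epsilon-\mj_\epsilon$ is null. If $k=1$, then
\[
c\,q\otimes\mj_\epsilon=c\mj_{2+\epsilon}-h\otimes\mj_\epsilon
\]
is null. If $k=2$, then expanding both factors gives
\[
\nu^*\circ(q\otimes q)\circ\nu=(c^2-1-1+1)\mj_0,
\]
and so $c^2\mj_\epsilon-\mj_\epsilon$ is null. Each case contradicts $(\dagger)$.
\end{pf}

With the preceding section, this gives our second main result.

\begin{stat}{Theorem on $\Kc$}
Let $K$ be a field of characteristic zero containing $\sqrt2$. The least $d$ such that $\Kn$ embeds in the monoid of $d\times d$ matrices over $K$ is $2^{\lfloor n/2\rfloor}$. One faithful functor $\Kc\to\Mat_K$ attains this dimension for all $n$.
\end{stat}

If $K$ has characteristic zero and does not contain $\sqrt2$, then restriction of scalars from $K(\sqrt2)$ shows that the least dimension lies between $2^{\lfloor n/2\rfloor}$ and $2^{\lfloor n/2\rfloor+1}$.

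\section{Remaining questions}

The Theorem on $\Lc$ is optimal among self-adjunctions on $\Mat_K$, which is the setting of \cite{DP03}. Unlike the Theorem on $\Kc$, it makes no claim about arbitrary faithful functors. We do not know whether $\Lc$ has a faithful representation whose dimensions grow like $\lambda^n$ for some $\lambda<2$. Nor do we know whether degree two can be reached over $\Q(t)$, where we have every degree from three on.

Among finitely generated fields of characteristic zero, we have shown that $\Mat_K$ has a free self-adjunction when $K$ is transcendental over $\Q$, and has none when $K=\Q$. We have not settled the case of the other finite extensions of $\Q$, where our polynomials would have to be replaced by algebraic numbers. Can a circle operator over such a field keep all circular forms apart?

\end{document}
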